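\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\He}{He}

\title{The exact rate of asymptotic independence on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=I_p(f)$ be a multiple Wiener--It\^o integral of order $p\geq2$ with unit variance, and let $Z\sim N(0,1)$. We study the total variation distance between $P_{(X,\Y)}$ and $P_Z\otimes P_\Y$ for a $d$-dimensional random vector $\Y$. We show that its supremum over all $\Y$ with components in the sum of the chaoses of order less than $p$ has the order of the Euclidean norm of the $d$ largest singular values of the flattenings of $f$, with constants depending only on $p$. In particular, the distance is at most $C_p\big(d\,(\E X^4-3)\big)^{1/4}$, and this is optimal in $d$ and in the fourth cumulant. No normalization or nondegeneracy of $\Y$ is needed, and near the Gaussian law we also obtain the exact order of the relative entropy and of the conditional Fisher information. As a consequence, Tudor's asymptotic independence theorem holds with a rate for arbitrary integrable vectors. We also prove a total variation form of that theorem, and a necessary and sufficient condition for vectors in any finite sum of chaoses.
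\end{abstract}

\noindent{\bf 2020 AMS Classification Numbers:} 60F05, 60G15, 60H05, 60H07, 15A69.

\section{Introduction}

The Stein--Malliavin calculus \cite{NP} measures the distance from a functional of an isonormal process $(W(h),h\in H)$ to the normal law. Pimentel \cite{Pi} noticed that it can also measure independence, and Tudor \cite{T1} developed this idea for random vectors. The main result of \cite{T1} (Theorem 3 there) concerns a sequence $X_k=I_p(f_k)$, $p\geq2$, which converges in law to a Gaussian variable $Z$. We normalize all variances to one. Suppose that the vectors $\Y_k\in(\mathbb{D}^{1,2})^d$ converge in $L^2(\Omega)$ to $\U$, have uniformly small chaos tails and are asymptotically uncorrelated with $X_k$. Then $P_{(X_k,\Y_k)}$ converges weakly to $P_Z\otimes P_\U$, and in the Wasserstein distance
\begin{equation}\label{tudor}
d_W\big(P_{(X_k,\Y_k)},P_Z\otimes P_\U\big)\leq C\,\E\Big[\big|1-\tfrac1p\|DX_k\|^2\big|+\sum_{j=1}^d|\langle DX_k,DY_{j,k}\rangle|\Big]+d_W(P_{\Y_k},P_\U).
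\end{equation}

The qualitative statement is by now well understood. The side conditions can be removed, as follows from \cite{PT} and as is made explicit in \cite{T2}, where dependent limits are also described. Herry, Malicet and Poly \cite{HMP2} showed that $X_k$ is asymptotically Gaussian exactly when it is asymptotically independent, in law, of the normalized polynomials of lower degree. For multiple integrals that need not be close to Gaussian, criteria for asymptotic independence were found in \cite{NR,NNP}, and sharp Wasserstein exponents in \cite{BTZ,V}.

These results use weak distances, so they depend on how $\Y$ is parametrized. For instance, $Y_k=k^{-1}\sin(k^2X_k)$ satisfies the hypotheses above, while the right-hand side of (\ref{tudor}) tends to infinity. Independence, however, is a property of the $\sigma$-field generated by $\Y$. A quantity with the same invariance is
\[
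\Delta(X,\Y)=d_{TV}\big(P_{(X,\Y)},P_Z\otimes P_\Y\big),
\]
the mean total variation distance between the conditional law of $X$ given $\Y$ and the normal law. The available methods for passing from weak convergence to total variation (see \cite{NNPo,BC,KZ}) require a nondegenerate Malliavin matrix, and their constants depend on it and on $d$.

We determine the exact size of $\Delta$ in the worst case. Let $\PP_q$ be the sum of the chaoses of orders $0,\dots,q$. View $f$ as an operator from $H^{\otimes l}$ to $H^{\otimes(p-l)}$, take the Euclidean norm of its $d$ largest singular values, and let $\rho_d(f)$ be the maximum over $1\leq l\leq p-1$. Our results are the following.
\begin{itemize}
\item For every $X=I_p(f)$ with unit variance and every $d\geq1$,
\[
c_p\,\rho_d(f)\leq\sup_{\Y\in\PP_{p-1}^d}\Delta(X,\Y)\leq C_p\,\rho_d(f)\leq C_p\big(d\,(\E X^4-3)\big)^{1/4}.
\]
When $\rho_d(f)$ is small, the worst relative entropy and conditional Fisher information are of order $\rho_d(f)^2$. The degree $p-1$ cannot be increased.
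\item For arbitrary integrable vectors, (\ref{tudor}) can be replaced by a bound that involves no derivatives and tends to zero whenever $\Y_k\to\U$ in $L^1(\Omega)$.
\item The convergence in Tudor's theorem holds in total variation if $\Y_k\to\U$ in $\mathbb{D}^{1,1}$ and $\U$ is nondegenerate.
\item For $\Y_k\in\PP_q^d$, with any fixed $q$ and $d$, one has $\Delta(X_k,\Y_k)\to0$ if and only if the projection of $DX_k$ on the span of $DY_{1,k},\dots,DY_{d,k}$ tends to zero.
\end{itemize}

The first result rests on two ingredients. One is an exact integration by parts with respect to $X$ which does not differentiate $\Y$. We obtain it by projecting the kernel $f$ away from an ideal generated by derivatives of $X$ and $\Y$. The projection is a singular function of $W$, but it becomes smooth after averaging over rotations of independent copies of $W$. The other is an inequality for tensors of small partition rank (Lemma \ref{key}), which controls the size of the projection.

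Section \ref{s2} adapts Stein's method to conditional laws. Section \ref{s3} states and discusses the results, and Section \ref{s4} contains the proofs and the counter-examples. Section \ref{s5} treats Hermite variations. The notation and standard facts of Malliavin calculus are recalled in Section \ref{s6}.

\section{Stein method for conditional laws}\label{s2}

\subsection{Distances}

Throughout, $Z\sim N(0,1)$. Following \cite{Pi,T1}, we use the operator
\[
\mathcal N\varphi(x,y)=\partial_x\varphi(x,y)-x\varphi(x,y),\qquad x\in\R,\ y\in\R^d.
\]
Let $\Ent(X|\Y)$ be the relative entropy of $P_{(X,\Y)}$ with respect to $P_Z\otimes P_\Y$. It dominates the mutual information of $X$ and $\Y$. We also set
\[
J(X|\Y)=\sup\big\{(\E\,\mathcal N\varphi(X,\Y))^2:\ \varphi\in C_c^\infty(\R^{1+d}),\ \E\varphi(X,\Y)^2\leq1\big\}.
\]
The proof of the next lemma identifies $J$ as the mean relative Fisher information of the conditional law $P_{X|\Y}$.

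\begin{lemma}\label{chain}
We have $4\Delta(X,\Y)^2\leq2\Ent(X|\Y)\leq J(X|\Y)$ and $\E\,d_W(P_{X|\Y},P_Z)\leq J(X|\Y)^{1/2}$.
\end{lemma}

\begin{proof}
Assume $J<\infty$. By the Riesz theorem, there is $R\in L^2(P_{(X,\Y)})$ of squared norm $J$ such that $\E\,\mathcal N\varphi(X,\Y)=\E(R\varphi)(X,\Y)$. Take for $\varphi$ products of a function of $x$ and a function of $y$. For $P_\Y$-almost every $y$, the conditional law $\mu_y$ then satisfies
\[
\int(a'(x)-xa(x))\,d\mu_y(x)=\int R(x,y)a(x)\,d\mu_y(x),\qquad a\in C_c^\infty(\R).
\]
This means that $\mu_y=u_yP_Z$, with $u_y$ locally absolutely continuous and $u_y'=-R(\cdot,y)u_y$. Hence $J=\iint(u_y'/u_y)^2d\mu_y\,dP_\Y(y)$. Now apply the Pinsker, logarithmic Sobolev and Talagrand inequalities \cite{BGL} to each $\mu_y$ and integrate in $y$.
\end{proof}

\subsection{Two integration by parts estimates}

The terms $\langle DX,DY_j\rangle$ in (\ref{tudor}) disappear if one integrates by parts in a direction orthogonal to the gradients of $\Y$.

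\begin{lemma}\label{tangent}
Let $X,Y_1,\dots,Y_d\in\mathbb{D}^{1,2}$, and let $u\in\mathrm{Dom}\,\delta$ satisfy $\langle u,DY_j\rangle=0$ for all $j$. Then
\[
\Delta(X,\Y)\leq2\,\E|1-\langle u,DX\rangle|+2\,\E|X-\delta(u)|.
\]
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R^{1+d})$ with $0\leq h\leq1$. The bounded solution of $\mathcal N\varphi=h-\E h(Z,\cdot)$ is $C^1$ with bounded derivatives \cite[Proposition 1]{T1}, and $|\varphi|,|\partial_x\varphi|\leq2$ \cite[Theorem 3.3.1]{NP}. By duality, $\E[\delta(u)\varphi]=\E[\langle u,DX\rangle\partial_x\varphi]$, all functions being evaluated at $(X,\Y)$. So $\E\,\mathcal N\varphi=\E[(1-\langle u,DX\rangle)\partial_x\varphi]+\E[(\delta(u)-X)\varphi]$. Take the supremum over $h$.
\end{proof}

For the second estimate, let $\mathbf W=(W^0,\dots,W^s)$ consist of independent copies of $W=W^0$. For $t$ in the unit sphere $\Sp^s\subset\R^{s+1}$, the process $W_t=\sum_it_iW^i$ is isonormal. If $G$ is a functional of $W$, possibly Hilbert-valued, we write $G^t$ for the same functional of $W_t$. Three facts will be used.
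\begin{itemize}
\item If $G$ is in the $n$th chaos, then $G^t$ is a homogeneous polynomial of degree $n$ in $t$, whose coefficients have $L^2$ norm at most $C_{n,s}\|G\|_{L^2}$. We always use this version.
\item For such $G$, Mehler's formula gives $\E\langle G^t,G^{t'}\rangle=\langle t,t'\rangle^n\E\|G\|^2$. Different chaoses remain orthogonal.
\item For smooth scalar $G$, the derivative of $t\mapsto G^t$ in a unit direction $t'\perp t$ is
\begin{equation}\label{deriv}
\partial_{t'}G^t=W_{t'}\big((DG)^t\big),
\end{equation}
and $W_{t'}$ is independent of $W_t$.
\end{itemize}
We call a functional $F$ of $\mathbf W$ \emph{invariant} if $F(O\mathbf W)=F(\mathbf W)$ almost surely for each orthogonal matrix $O$ of size $s+1$. The next lemma is an instance of the smoothing effect of Radon transforms: invariance allows $p$ integrations by parts, although $F$ has no regularity.

\begin{lemma}\label{average}
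Let $s=2p$ and let $F$ be an invariant, square integrable, $H^{\otimes p}$-valued functional of $\mathbf W$. For every functional $G\in\mathbb{D}^{p,2}$ of $W$,
\[
\big(\E\langle F,D^pG\rangle\big)^2\leq(2p-1)!!\;\E\|F\|^2\;\E G^2.
\]
\end{lemma}

\begin{proof}
By invariance, $\E\langle F,D^pG\rangle=\E\langle F,(D^pG)^t\rangle$ for every $t$. We average over the uniform probability $dt$ on $\Sp^{2p}$ and use the Cauchy--Schwarz inequality. If $G_n$ denotes the $n$th chaos component of $G$, then
\[
\E\Big\|\int(D^pG)^t\,dt\Big\|^2=\sum_{n\geq0}m_n\,(n+1)(n+2)\cdots(n+p)\,\E G_{n+p}^2,\qquad m_n=\int t_0^n\,dt.
\]
Here $m_n=0$ for odd $n$, while for even $n$
\[
m_n=\frac{(2p-1)!!}{(n+1)(n+3)\cdots(n+2p-1)}.
\]
So the sum is at most $(2p-1)!!\,\E G^2$.
\end{proof}

\section{Exact rates on Wiener chaos}\label{s3}

From now on $p\geq2$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $p$.

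\subsection{Preliminary tools}

For a Hilbert--Schmidt operator $A$, let $s_1(A)\geq s_2(A)\geq\cdots$ be its singular values, completed by zeros, and let $\|A\|$ be its Hilbert--Schmidt norm. We set
\[
\|A\|_{(r)}=\Big(\sum_{i\leq r}s_i(A)^2\Big)^{1/2}=\sup\{\|\Pi A\|:\ \Pi\text{ an orthogonal projection of rank}\leq r\}.
\]
In what follows, $S$ ranges over the nonempty proper subsets of $\{1,\dots,p\}$. A tensor $f\in H^{\otimes p}$ can be seen as an element $f_S$ of $H^{\otimes S}\otimes H^{\otimes S^c}$, hence as an operator, called a \emph{flattening} of $f$. Define
\[
\rho_r(f)=\max_S\|f_S\|_{(r)}.
\]
This is a norm, and
\begin{equation}\label{double}
\rho_r(f)\leq\rho_{r'}(f)\leq\sqrt{r'/r}\,\rho_r(f)\qquad\text{for }r'\geq r.
\end{equation}
For symmetric $f$, the norm $\rho_1$ is a kernel version of the directional influences of \cite{HMP2}.

Let $X=I_p(f)$ with $\E X^2=1$, and put $\kappa(X)=\E X^4-3$. By \cite[Section 5.2]{NP} and \cite{NPR},
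\begin{equation}\label{fourth}
\max_{1\leq l<p}\|f\otimes_lf\|^2\leq\kappa(X),\qquad \E\big(1-\tfrac1p\|DX\|^2\big)^2+\E\|D^2X\otimes_1D^2X\|^2\leq C\kappa(X).
\end{equation}
Since $\sum_is_i(f_S)^4=\|f\otimes_{p-|S|}f\|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{rhokappa}
\rho_d(f)\leq(d\,\kappa(X))^{1/4}.
\end{equation}
By the Fourth Moment Theorem \cite{NuPe}, a sequence of such variables converges in law to $Z$ if and only if $\kappa\to0$.

We shall also need the noncommutative Khintchine inequality \cite{Bu}. If $B_i$ are real matrices, $x_i$ are independent standard normal variables and $B=\sum_ix_iB_i$, then for every integer $m\geq1$
\begin{equation}\label{nck}
\E\tr(BB^*)^m\leq(2m-1)!!\,\max\Big\{\tr\Big(\sum_iB_iB_i^*\Big)^m,\ \tr\Big(\sum_iB_i^*B_i\Big)^m\Big\}.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Let $X=I_p(f)$ with $f\in H^{\odot p}$ and $\E X^2=1$. For every $d\geq1$,
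\begin{equation}\label{exact}
c\,\rho_d(f)\leq\sup_{\Y\in\PP_{p-1}^d}\Delta(X,\Y)\leq C\rho_d(f).
\end{equation}
Moreover, there is $c_0>0$, depending only on $p$, such that if $\rho_d(f)\leq c_0$, then
\begin{equation}\label{exact2}
c\,\rho_d(f)^2\leq\sup_{\Y\in\PP_{p-1}^d}2\Ent(X|\Y)\leq\sup_{\Y\in\PP_{p-1}^d}J(X|\Y)\leq C\rho_d(f)^2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
For every $\Y\in\PP_{p-1}^d$, we have $\Delta(X,\Y)\leq C(d\,\kappa(X))^{1/4}$. This is optimal: for every $d\geq1$ and $\eps\in(0,1]$, there are $X$ and $\Y\in\PP_{p-1}^d$ with $(d\,\kappa(X))^{1/4}\leq C\eps$ and $\Delta(X,\Y)\geq c\,\eps$.
\end{corollary}

\begin{proof}
The bound follows from (\ref{rhokappa}). Let $(e_i)$ be orthonormal and $f=(p!)^{-1/2}\sum_i\lambda_ie_i^{\otimes p}$, with $\sum_i\lambda_i^2=1$. Then $\kappa(X)$ is a constant multiple of $\sum_i\lambda_i^4$, and every flattening has the singular values $|\lambda_i|/\sqrt{p!}$. Take $d$ coefficients equal to $\eps/\sqrt d$ and at least $d\eps^{-4}$ further equal coefficients. Then $\sum_i\lambda_i^4\leq2\eps^4/d$ and $\rho_d(f)\geq\eps/\sqrt{p!}$, and (\ref{exact}) applies.
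\end{proof}

Theorem \ref{main} also gives a rate for arbitrary vectors. For an integrable random vector $\U$, let $\eps_n(\U)$ be the infimum of $\E|\U-\Phi(\mathbb V)|$ over all $\mathbb V\in\PP_{p-1}^n$ and all Borel maps $\Phi$. Taking $\mathbb V=(W(e_1),\dots,W(e_n))$ for an orthonormal basis $(e_i)$, we see by martingale convergence that $\eps_n(\U)\to0$.

\begin{corollary}\label{cor2}
For all integrable random vectors $\Y,\U$ of the same dimension and all $n\geq1$,
\begin{equation}\label{general}
d_W\big(P_{(X,\Y)},P_Z\otimes P_\U\big)\leq C\rho_n(f)+2\eps_n(\U)+\E|\Y-\U|.
\end{equation}
\end{corollary}

\begin{proof}
For $\mathbb V\in\PP_{p-1}^n$ we have $\E\,d_W(P_{X|\mathbb V},P_Z)\leq C\rho_n(f)$. Indeed, this follows from (\ref{exact2}) and Lemma \ref{chain} if $\rho_n(f)\leq c_0$, and the left-hand side never exceeds $2$. The same bound therefore holds for $d_W(P_{(X,\Phi(\mathbb V))},P_Z\otimes P_{\Phi(\mathbb V)})$. Conclude by the triangle inequality.
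\end{proof}

If $X_k\to Z$ in law and $\Y_k\to\U$ in $L^1(\Omega)$, the right-hand side of (\ref{general}) tends to zero for $n=\lceil\kappa(X_k)^{-1/2}\rceil$. Thus Theorem \ref{main} implies the convergence in \cite[Theorem 3]{T1}, with a rate, and without the differentiability, tail and covariance conditions.

For vectors of degree $p$ or more, no uniform bound in total variation is possible. The following qualitative result covers them. We write $\Gamma(\U)=(\langle DU_i,DU_j\rangle)_{i,j}$ for the Malliavin matrix.

\begin{theorem}\label{second}
Let $X_k=I_p(f_k)$ have unit variance and converge in law to $Z$. Let $\Y_k$ be random vectors in $\R^d$, with $d$ fixed.
\begin{enumerate}
\item If $\Y_k\to\U$ in $(\mathbb{D}^{1,1})^d$ and $\det\Gamma(\U)>0$ almost surely, then
\[
d_{TV}\big(P_{(X_k,\Y_k)},P_Z\otimes P_\U\big)\to0.
\]
\item Let $\Y_k\in\PP_q^d$ for a fixed $q\geq1$, and let $\Pi_k$ be the orthogonal projection of $H$ on the span of $DY_{1,k},\dots,DY_{d,k}$. Then $\Delta(X_k,\Y_k)\to0$ if and only if $\|\Pi_kDX_k\|\to0$ in probability. This always holds when $\Y_k$ does not depend on $k$.
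\end{enumerate}
\end{theorem}

A few comments are in order.
\begin{itemize}
\item The dimension in Theorem \ref{main} may grow. A sequence $X_k$ satisfies $\Delta(X_k,\Y_k)\to0$ for all choices of $\Y_k\in\PP_{p-1}^{d_k}$ if and only if $\rho_{d_k}(f_k)\to0$. It suffices that $d_k\kappa(X_k)\to0$.
\item The upper bounds remain valid for every Borel function of $\Y$. Some smallness condition is needed in (\ref{exact2}), since otherwise $X$ may be a function of $\Y$.
\item Without conditioning, the exact order of $d_{TV}(P_X,P_Z)$ is $\max(|\E X^3|,\kappa(X))$ \cite{NP2}, and convergence in Fisher information is known from \cite{NN,HMP1}. Those two papers work with negative moments of $\|DX\|$, which we do not use.
\item For polynomial or sufficiently smooth vectors, conclusions like point 1 of Theorem \ref{second} follow from \cite{NNPo,BC}. Here one derivative is enough. Point 2 assumes no convergence, boundedness or nondegeneracy of $\Y_k$.
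\item Section \ref{counter} shows that the restriction on the degree in Theorem \ref{main} and the two hypotheses of point 1 cannot be dropped. We do not track the dependence of the constants on $p$.
\end{itemize}

\section{Proofs}\label{s4}

We first prove the tensor inequality, then the two halves of Theorem \ref{main}, and then Theorem \ref{second}.

\subsection{A key inequality for tensors}

A tensor $T\in H^{\otimes p}$ has \emph{partition rank} at most $r$ \cite{Na} if it is a sum of $r$ tensors, each of which has some flattening of rank at most one. The flattening may change from one term to the next.

\begin{lemma}\label{key}
There is a constant $K_p$ such that, for all $r\geq1$, all $f\in H^{\otimes p}$ and all $T\in H^{\otimes p}$ of partition rank at most $r$,
\[
|\langle f,T\rangle|\leq K_p\,\rho_r(f)\,\|T\|.
\]
\end{lemma}

The difficulty is that the $r$ terms may be much larger than their sum. This is the phenomenon behind border partition rank, studied algebraically in \cite{BDLZ}. Sums of leading squared singular values also appear in \cite{Cut}, in approximation problems for restricted families of flattenings. We start with an estimate for Gaussian matrices.

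\begin{lemma}\label{matrix}
Let $A_1,\dots,A_n$ be real matrices of the same size, arranged in a block row $A'$ and in a block column $A''$. Put $\rho=\max(\|A'\|_{(r)},\|A''\|_{(r)})$. If $x$ is a standard Gaussian vector in $\R^n$, then for every integer $L\geq1$
\[
\E\Big\|\sum_ix_iA_i\Big\|_{(r)}^2\leq C\Big(L\rho^2+16^{-L}\sum_i\|A_i\|^2\Big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume $\rho>0$. Let $\Pi'$ project on the first $r$ left singular vectors of $A'$, and $\Pi''$ on the first $r$ right singular vectors of $A''$. Put $B_i=(I-\Pi')A_i(I-\Pi'')$ and $B=\sum_ix_iB_i$. Then $\E\|\sum_ix_iA_i-B\|^2\leq2\rho^2$, and both $\sum_iB_iB_i^*$ and $\sum_iB_i^*B_i$ have operator norm at most $\rho^2/r$. By (\ref{nck}),
\[
\E\tr(BB^*)^m\leq(2m\rho^2/r)^{m-1}\sum_i\|A_i\|^2.
\]
Apply the inequality $s^2\leq\tau+\tau^{1-m}s^{2m}$, with $\tau=32m\rho^2/r$, to the first $r$ singular values of $B$. We get $\E\|B\|_{(r)}^2\leq32m\rho^2+16^{1-m}\sum_i\|A_i\|^2$. Take $m=L+1$.
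\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Applying a projection of $H$ in every variable increases neither the partition rank nor $\rho_r$. So we may assume that $H=\R^n$, provided the constant does not depend on $n$. We argue by induction on $p$. For $p=2$, the tensor $T$ is a matrix of rank at most $r$, and $K_2=1$ works. Let $p\geq3$ and $\|T\|=1$.

\medskip\noindent{\bf Step 1.} We show that for all $f$ and all integers $L\geq1$,
\begin{equation}\label{lossy}
|\langle f,T\rangle|\leq C\big(\sqrt L\,\rho_r(f)+4^{-L}\|f\|\big).
\end{equation}
Some terms of $T$ may have the form $a\otimes b$, with $a\in H$ in the first variable. Let $\Pi$ be the projection on the span of these vectors $a$, acting in the first variable. Then $|\langle f,\Pi T\rangle|\leq\|\Pi f\|\leq\rho_r(f)$.

Put $T^\circ=(I-\Pi)T$. For $x\in H$, denote by $f(x)$ and $T^\circ(x)$ the contractions with $x$ in the first variable. The terms just considered are killed by $I-\Pi$, so $T^\circ(x)\in H^{\otimes(p-1)}$ has partition rank at most $r$. For a standard Gaussian vector $x$, the induction hypothesis gives
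\[
|\langle f,T^\circ\rangle|=|\E\langle f(x),T^\circ(x)\rangle|\leq K_{p-1}\big(\E\rho_r(f(x))^2\big)^{1/2},
\]
since $\E\|T^\circ(x)\|^2\leq1$. Each flattening of $f(x)$ is a Gaussian matrix as in Lemma \ref{matrix}, whose block row and block column are flattenings of $f$. This proves (\ref{lossy}).

\medskip\noindent{\bf Step 2.} We approximate $T$ by a tensor of controlled rank. Bound $\rho_r(f)$ by $\sum_S\|f_S\|_{(r)}$ in (\ref{lossy}). By the Hahn--Banach theorem, we can write $T=R+\sum_SA^S$, with $\|R\|\leq C4^{-L}$ and
\begin{equation}\label{dual}
|\langle f,A^S\rangle|\leq C\sqrt L\,\|f_S\|_{(r)}\qquad\text{for all }f.
\end{equation}
View $A^S$ as a matrix through the flattening $S$. Testing (\ref{dual}) on the partial isometry in its polar decomposition gives $\sum_is_i(A^S)\leq C\sqrt{Lr}$. Let $A^S_N$ be the sum of the first $N$ terms of its singular value decomposition. It also satisfies (\ref{dual}), because it is obtained from $A^S$ by an orthogonal projection.

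Put $N_j=2^jr$. For any nonincreasing sequence $s_i\geq0$, grouping the indices dyadically gives
\[
\sum_{j\geq1}\Big(N_j\sum_{i>N_j}s_i^2\Big)^{1/2}\leq\sum_{j\geq1}\sum_{l\geq0}2^{-l/2}N_{j+l}\,s_{N_{j+l}}\leq4\sum_{j\geq1}N_js_{N_j}\leq8\sum_is_i.
\]
Therefore $\sum_{j=1}^L\sqrt{N_j}\sum_S\|A^S-A^S_{N_j}\|\leq C\sqrt{Lr}$. So there is $N\in\{N_1,\dots,N_L\}$ such that $T'=T-\sum_SA_N^S$ satisfies
\[
\|T'\|\leq C\sqrt{\frac r{LN}}+C4^{-L}.
\]
The partition rank of $T'$ is at most $r+(2^p-2)N\leq2^pN$.

\medskip\noindent{\bf Step 3.} Let $K$ be the best constant in the lemma for $H=\R^n$, over all $r$. It is finite, because $\rho_r(f)\geq\|f\|/\sqrt n$. By (\ref{dual}), (\ref{double}) and $N\leq2^Lr$,
\[
|\langle f,T\rangle|\leq C\sqrt L\,\rho_r(f)+K\rho_{2^pN}(f)\|T'\|\leq C\Big(\sqrt L+K\big(L^{-1/2}+2^{L/2}4^{-L}\big)\Big)\rho_r(f).
\]
Choose $L$, depending only on $p$, so that $C(L^{-1/2}+2^{L/2}4^{-L})\leq1/2$. Then $K\leq C\sqrt L+K/2$, and $K$ is bounded independently of $n$.
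\end{proof}

\subsection{The upper bounds in Theorem \ref{main}}

Fix $\Y\in\PP_{p-1}^d$, write $Y_0=X$, and take $s=2p$.

\medskip\noindent{\bf Step 1: an invariant ideal.} For $1\leq l\leq p-1$, consider the random subspace
\[
\mathcal V_l=\mathrm{span}\big\{(D^lY_j)^t:\ 0\leq j\leq d,\ t\in\Sp^{2p}\big\}\subset H^{\odot l}.
\]
Each $(D^lY_j)^t$ is a polynomial of degree at most $p$ in $2p+1$ variables, so $\dim\mathcal V_l\leq(d+1)\binom{3p+1}p$. Let $\mathcal I\subset H^{\odot p}$ be the closed span of the symmetrized products $a\,\widetilde\otimes\,h$, where $a\in\mathcal V_l$, $h\in H^{\odot(p-l)}$ and $1\leq l\leq p-1$. Let $g$ be the orthogonal projection of $f$ on $\mathcal I$.

The space $\mathcal I$ is the closed span of countably many random vectors, so $g$ is measurable. A rotation of $\mathbf W$ only reparametrizes the sphere, so $g$ is invariant.

Using bases of the $\mathcal V_l$, any finite sum of the above products can be rewritten as a sum of at most $Cd$ of them. Each has partition rank at most $2^p$. Hence tensors of partition rank at most $Cd$ are dense in $\mathcal I$. Lemma \ref{key} and (\ref{double}) yield the almost sure bound
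\begin{equation}\label{small}
\|g\|=\sup_{T\in\mathcal I,\ \|T\|\leq1}\langle f,T\rangle\leq C\rho_d(f).
\end{equation}

\medskip\noindent{\bf Step 2: integration by parts.} Put $b=p!\|g\|^2$. Choose $c_0$ so that $\rho_d(f)\leq c_0$ implies $b\leq1/2$, and assume this condition. Define the invariant functional
\[
F=\frac{f-g}{1-b}.
\]
Since $p!\|f\|^2=1$, we have
\[
F\perp\mathcal I,\qquad p!\langle F,f\rangle=1,\qquad\|F-f\|^2=\frac{\|g\|^2}{1-b}.
\]

Let $\varphi\in C_c^\infty(\R^{1+d})$ and $G=\varphi(X,\Y)$. We expand $D^pG$ by the chain rule. Since $D^pX=p!f$ and $D^pY_j=0$ for $j\geq1$, the terms with one factor add up to $p!\,\partial_x\varphi(X,\Y)f$. Every other term is, after symmetrization, a multiple of a product with a factor $D^lY_j$, where $1\leq l\leq p-1$ and $0\leq j\leq d$. Such a term belongs to $\mathcal I$, because $W$ is one of the processes $W_t$. Consequently
\[
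\langle F,D^pG\rangle=\partial_x\varphi(X,\Y)\qquad\text{almost surely}.
\]
On the other hand, $\E[XG]=\E\langle f,D^pG\rangle$. Subtracting, we obtain the identity
\[
\E\,\mathcal N\varphi(X,\Y)=\E\langle F-f,D^pG\rangle.
\]
Lemma \ref{average} and (\ref{small}) now give
\[
J(X|\Y)\leq(2p-1)!!\,\E\|F-f\|^2\leq2(2p-1)!!\,\E\|g\|^2\leq C\rho_d(f)^2.
\]
With Lemma \ref{chain}, this proves the upper bounds in (\ref{exact}) and (\ref{exact2}) when $\rho_d(f)\leq c_0$. Otherwise the upper bound in (\ref{exact}) holds because $\Delta\leq1$.\qed

\subsection{The lower bounds in Theorem \ref{main}}

Write $\rho=\rho_d(f)$. Let $f=\sum_is_i\,a_i\otimes b_i$ be the singular value decomposition of a flattening that realizes $\rho$. Here $(a_i)$ is orthonormal in $H^{\odot l}$ and $(b_i)$ is orthonormal in $H^{\odot(p-l)}$. Put $A_i=I_l(a_i)$ and $B_i=I_{p-l}(b_i)$, and discard the indices with $s_i=0$.

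\medskip\noindent{\bf Step 1.} We construct $\Y\in\PP_{p-1}^d$ and a function $\psi$ such that $G=\psi(\Y)\in\PP_{2p}$ satisfies
\begin{equation}\label{corr}
\E G^2\leq C,\qquad|\E[XG]|\geq c\rho.
\end{equation}
Unused components of $\Y$ are set to zero.

If $d\leq2$, then $\E[XA_1B_1]=p!s_1\geq\rho$ by the product formula. Since $4A_1B_1=(A_1+B_1)^2-(A_1-B_1)^2$, we can take $Y_1=A_1\pm B_1$ with a suitable sign, and $G=Y_1^2$.

If $d\geq3$, let $n=\lfloor(d-1)/2\rfloor\geq d/4$ and $\sigma=(\sum_{i\leq n}s_i^2)^{1/2}\geq\rho/2$. Put $G=\sigma^{-1}\sum_{i\leq n}s_iI_p(a_i\widetilde\otimes b_i)$. Then $\E G^2\leq p!$ and $\E[XG]=p!\sigma$. By the product formula, $G=\sigma^{-1}\sum_{i\leq n}s_iA_iB_i+R$ for some $R\in\PP_{p-2}$. We take $\Y=(A_1,B_1,\dots,A_n,B_n,R)$.

\medskip\noindent{\bf Step 2.} Let $\theta=P_{(X,\Y)}$, $\eta=P_Z\otimes P_\Y$ and $h(x,y)=x\psi(y)$. Then $\int h\,d\eta=0$, and $\int h^4d(\theta+\eta)\leq C$ by hypercontractivity. The upper bound already proved controls the Hellinger distance, whatever the value of $\rho$:
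\[
\int\big(\sqrt{d\theta}-\sqrt{d\eta}\big)^2\leq\min\big(2,\Ent(X|\Y)\big)\leq C\rho^2.
\]
For $M>0$, the Cauchy--Schwarz inequality therefore gives
\[
\Big|\int_{|h|>M}h\,d(\theta-\eta)\Big|\leq C\rho\Big(\int_{|h|>M}h^2d(\theta+\eta)\Big)^{1/2}\leq\frac{C\rho}M.
\]
By (\ref{corr}), $c\rho\leq2M\Delta(X,\Y)+C\rho/M$. A large $M$, depending only on $p$, gives $\Delta(X,\Y)\geq c\rho$. The lower bound in (\ref{exact2}) follows from Lemma \ref{chain}.\qed

\subsection{Sobolev vectors: point 1 of Theorem \ref{second}}

We use the spheres $t\mapsto W_t$ as fibers, in the spirit of the fibering method of \cite{DLS}. The next lemma is a variant of the results of \cite{ABP}, and we include its proof.

\begin{lemma}\label{image}
Let $\Phi_k\to\Phi$ in the Sobolev space $W^{1,1}(\Sp^s;\R^s)$, and assume that $d\Phi$ is invertible almost everywhere. Then the images of the uniform measure under $\Phi_k$ converge in total variation to its image under $\Phi$.
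\end{lemma}

\begin{proof}
We work in local charts. Changing a map on a set of measure $\eps$ changes the image measure by at most $\eps$. By Lusin-type approximation \cite[Section 6.6]{EG}, $\Phi$ and $d\Phi$ agree with $\Psi$ and $d\Psi$, for some $C^1$ map $\Psi$, outside a set of arbitrarily small measure. By Lipschitz truncation (see the same section), $\Phi_k-\Phi$ agrees, outside a set whose measure tends to zero, with a map $h_k$ whose supremum norm and Lipschitz constant tend to zero.

Up to a set of small measure, $\{\det d\Psi\neq0\}$ is a finite union of disjoint closed balls near which $\Psi$ is a diffeomorphism. On such a ball, $\Psi+h_k=(\mathrm{Id}+\tilde h_k)\circ\Psi$, where $\tilde h_k$ is a Lipschitz extension of $h_k\circ\Psi^{-1}$ to $\R^s$ with the same smallness properties. For large $k$, the map $\mathrm{Id}+\tilde h_k$ is a bi-Lipschitz bijection. It tends uniformly to the identity, and its Jacobian tends to $1$ in $L^\infty$. By the change of variables formula, it moves any fixed absolutely continuous finite measure by $o(1)$ in total variation. This is clear for continuous densities with compact support, and follows in general by approximation.
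\end{proof}

Take $s=d+1$ and $\Phi_k(t)=(X_k^t,\Y_k^t)$. Let $Z(t)$ be a centered Gaussian homogeneous polynomial of degree $p$ with covariance $\langle t,t'\rangle^p$, independent of $\mathbf W$. Put $\Phi(t)=(Z(t),\U^t)$.

By the Peccati--Tudor theorem, the polynomials $t\mapsto X_k^t$ converge in law to $Z(\cdot)$, jointly with any finite family in the first chaos of $\mathbf W$. These families generate the $\sigma$-field of $\mathbf W$. So the convergence holds jointly with any $\mathbf W$-measurable random element of a separable Banach space.

By (\ref{deriv}), the map $G\mapsto(G^t)_t$ extends to a bounded operator from $\mathbb{D}^{1,1}$ to $L^1(\Omega;W^{1,1}(\Sp^s))$. Hence $(\Y_k^t)_t\to(\U^t)_t$ in the latter space, and $\Phi_k\to\Phi$ in law in $W^{1,1}(\Sp^s;\R^s)$.

Given $W_t$, the matrix of $d\Phi(t)$ in an orthonormal frame has independent centered Gaussian columns with covariance $\mathrm{diag}(p,\Gamma(\U)^t)$. By Fubini's theorem, $d\Phi$ is almost surely invertible almost everywhere. Use Skorokhod's representation and apply Lemma \ref{image} pathwise. The random image measures converge in total variation, and so do their expectations. These expectations are $P_{(X_k,\Y_k)}$ and $P_Z\otimes P_\U$.\qed

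\subsection{Finite sums of chaoses: point 2 of Theorem \ref{second}}

We drop the index $k$, and constants may now depend on $p,q,d$. For a sequence of polynomials of bounded degree, possibly Hilbert-valued, $O(1)$ means bounded in $L^2$ and $o(1)$ means convergent to zero in $L^2$. By the facts recalled in Section \ref{s6}, the latter is equivalent to convergence to zero in probability, and also in every $\mathbb{D}^{m,r}$.

Put $v=DX/p$ and $\A Q=\langle v,DQ\rangle$. Then $\delta(v)=X$ and $\E[\A Q]=\E[XQ]$. By (\ref{fourth}), $\A X=1+o(1)$ and $\|Dv\|_{op}\to0$ in probability. The product formula, together with $\|f\otimes_lh\|\leq\rho_1(f)\|h\|$ for $1\leq l<p$, gives
\begin{equation}\label{lower}
\A Q=\langle f,D^pQ\rangle+o(1)\qquad\text{if }Q=O(1).
\end{equation}
The kernels $f_k$ tend weakly to zero, since they are bounded and $\rho_1(f_k)\to0$. So for a fixed $\Y$ we have $\A Y_j=o(1)$, and therefore $\Pi v\to0$. This proves the last assertion, once the criterion is established.

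For either implication we may pass to subsequences. Let $n$ be the largest size of a subfamily of $\Y$ whose Malliavin determinant is not the zero polynomial. We may assume that $n$ is constant and that this subfamily is $\Y'=(Y_1,\dots,Y_n)$. The case $n=0$ is immediate, so let $n\geq1$. Almost surely, $DY_1,\dots,DY_n$ form a basis of the range of $\Pi$.

\medskip\noindent{\bf Step 1: sufficiency.} Assume $\Pi v\to0$ in probability. Let $\Gamma=\Gamma(\Y')$ and $G=\det\Gamma/\E\det\Gamma$. Then $G=O(1)$, and $1/G$ is tight by (\ref{cw}). By Cramer's rule, $w=G\,\Pi v$ is an $H$-valued polynomial of bounded degree, so $w=o(1)$. The polynomial field $u=Gv-w$ is orthogonal to every $DY_j$.

Differentiating $\langle u,DY_i\rangle=0$ in the direction $DY_j$ gives $D^2Y_i(u,DY_j)=-\langle DY_i,(Du)DY_j\rangle$, where $(Du)h$ is the derivative of $u$ in the direction $h$. Hence
\[
\langle DG,u\rangle=2G\sum_{i,j\leq n}(\Gamma^{-1})_{ij}\,D^2Y_i(u,DY_j)=-2G\tr(\Pi\,Du).
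\]
Moreover,
\[
\tr(\Pi\,Du)=\langle DG,\Pi v\rangle+G\tr(\Pi\,Dv)-\tr(\Pi\,Dw)\to0
\]
in probability, since $\Pi$ has rank $n$. Thus $\langle DG,u\rangle=o(1)$. From $G\langle DG,v\rangle=\langle DG,u+w\rangle$ and the tightness of $1/G$, we also get $\langle DG,v\rangle=o(1)$. It follows that
\[
\langle u,DX\rangle=G+o(1),\qquad\delta(u)=GX-\langle DG,v\rangle-\delta(w)=GX+o(1).
\]
Fix $\eps>0$ and apply Lemma \ref{tangent} to $u/(G+\eps)$, whose divergence is $\delta(u)/(G+\eps)+\langle DG,u\rangle/(G+\eps)^2$. We obtain
\[
\limsup_k\Delta(X,\Y)\leq2\sup_k\E\Big[\frac{\eps(1+|X|)}{G+\eps}\Big].
\]
The right-hand side tends to zero with $\eps$, because $1/G$ is tight.

\medskip\noindent{\bf Step 2: a consequence of independence.} From now on, assume $\Delta(X,\Y)\to0$. We claim that $\A Q=o(1)$ for every polynomial $Q=O(1)$ of bounded degree which is a function of $\Y$. Related uses of the iterates of $\A$ appear in \cite{HMP2,T2}.

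Let $\He_j$ be the monic Hermite polynomials. For $R=O(1)$, the Leibniz rule and $\He_{j+1}=x\He_j-\He_j'$ give
\[
\E[\He_j(X)\A R]=\E[\He_{j+1}(X)R]+o(1).
\]
Therefore $\E[\A^j(Q^2)]=\E[\He_j(X)Q^2]+o(1)$. For $j\geq1$ this tends to zero, by the assumption and uniform integrability.

By (\ref{lower}), $\A^jQ=o(1)$ as soon as $jp$ exceeds the degree of $Q$. Suppose that $\A^jQ=o(1)$ for all $j>l$, where $l\geq1$. Then
\[
\E[\A^{2l}(Q^2)]=\binom{2l}l\E(\A^lQ)^2+o(1),
\]
so $\A^lQ=o(1)$. The claim follows by downward induction.

\medskip\noindent{\bf Step 3: a nondegenerate reparametrization.} Choose $m$ such that
\[
N=\binom{m+n}n>2\binom{qm+n-1}{n-1}.
\]
Since $\Y'$ has a density, the polynomials of degree at most $m$ in $\Y'$ form an $N$-dimensional subspace of $L^2(\Omega)$. Let $Q_1,\dots,Q_N\in\PP_{qm}$ be an orthonormal basis of it, and write $Q_I=(Q_i)_{i\in I}$. We claim that
\begin{equation}\label{nondeg}
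\liminf_k\ \max_{|I|=n}\E\det\Gamma(Q_I)>0.
\end{equation}

Suppose not, and take $s=N$. The maps $t\mapsto(Q_1^t,\dots,Q_N^t)$ are polynomials of degree at most $qm$, with coefficients bounded in every $L^r$. Along a subsequence on which the maximum in (\ref{nondeg}) tends to zero, they converge in law, with all moments, to a random polynomial map $\phi$ on $\Sp^N$. If $t_1,\dots,t_N$ are orthonormal, the processes $W_{t_j}$ are independent, so $\E[\det(Q_i^{t_j})_{i,j}^2]=N!$. Hence the components of $\phi$ are linearly independent with positive probability.

On the other hand, by (\ref{deriv}), an $n\times n$ minor of the differential at a fixed point has second moment $n!\,\E\det\Gamma(Q_I)$, which tends to zero. So almost surely $d\phi$ has rank less than $n$ everywhere. Let $n'<n$ be its maximal rank, attained at $t^*$. By the constant rank theorem, near $t^*$ the map $\phi$ is constant on the leaves of a foliation of codimension $n'$. Some great $n'$-sphere through $t^*$ meets all nearby leaves. A linear combination of the components of $\phi$ that vanishes on this sphere vanishes near $t^*$, hence everywhere. But the polynomials of degree at most $qm$ on $\Sp^{n'}$ form a space of dimension at most $2\binom{qm+n'}{n'}<N$. This contradiction proves (\ref{nondeg}).

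\medskip\noindent{\bf Step 4: necessity.} Along a subsequence, fix $I$ with $\E\det\Gamma(Q_I)\geq c>0$. By (\ref{cw}), the matrices $\Gamma(Q_I)^{-1}$ are tight. The $n$ vectors $DQ_i$, $i\in I$, are independent and lie in the range of $\Pi$, so they span it. By Step 2,
\[
\|\Pi v\|^2=\sum_{i,j\in I}\big(\Gamma(Q_I)^{-1}\big)_{ij}\,\A Q_i\,\A Q_j\to0
\]
in probability.\qed

\subsection{Counter-examples}\label{counter}

Let $(e_i)$ be orthonormal in $H$ and $X_k=(p!\,k)^{-1/2}\sum_{i\leq k}I_p(e_i^{\otimes p})$. Each example below satisfies all the hypotheses of \cite[Theorem 3]{T1}.

\medskip\noindent{\it Degree $p$ cannot be allowed in Theorem \ref{main}.} Take
\[
\Y_k=\Big(W(e_1),\ I_p(e_1^{\otimes p})-\sqrt{p!/k}\,X_k\Big)\in\PP_p^2.
\]
Both components are uncorrelated with $X_k$, and $\Y_k$ converges in $\mathbb{D}^{1,2}$. Yet $X_k$ is a function of $\Y_k$, so $\Delta(X_k,\Y_k)=1$.

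\medskip\noindent{\it Nondegeneracy is needed in point 1 of Theorem \ref{second}, even for a fixed smooth variable.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put
\[
Y=\sum_{k\geq1}3^{-k}\chi(ak^{2p}X_k).
\]
Then $Y$ belongs to every $\mathbb{D}^{m,r}$. By (\ref{cw}), for large $a$, with probability at least $3/4$ we have $ak^{2p}|X_k|\geq1$ for all $k$. On this event, the $k$th ternary digit of $Y$ equals $1_{\{X_k>0\}}$. Under $P_Z\otimes P_Y$, this equality has probability at most $1/2$. So $\Delta(X_k,Y)\geq1/4$ for all $k$.

\medskip\noindent{\it Convergence in $L^2$ is not enough in point 1.} Let $U=W(e_1)$. Choose Lipschitz functions $\psi_k$ with $|\psi_k(x)-x|\leq1/k$ and $P(k\psi_k(U)\in\mathbb Z)\geq1-1/k$. Then $Y_k=\psi_k(U)+(4k)^{-1}\arctan X_k$ converges to $U$ in $L^2(\Omega)$. But $X_k$ can be read from $Y_k$ with probability at least $1-1/k$, so the total variation distance to $P_Z\otimes P_U$ tends to $1$.

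\section{Application to Hermite variations}\label{s5}

Let $W(h_i)$, $i\geq1$, be the unit increments of a fractional Brownian motion with Hurst index $\alpha\in(0,1-\frac1{2p})$. Write $\langle h_i,h_j\rangle=r(i-j)$, and consider
\[
V_N=I_p(f_N),\qquad f_N=\frac1{\sigma_N\sqrt N}\sum_{i=1}^Nh_i^{\otimes p},
\]
where $\sigma_N$ makes the variance equal to one. The sequence $\sigma_N$ has a positive finite limit \cite[Chapter 7]{NP}. Put $\Delta_{N,d}=\sup_{\Y\in\PP_{p-1}^d}\Delta(V_N,\Y)$. The vector $\Y$ may involve the same path, or other Gaussian processes correlated with it. We write $\asymp$ for two-sided bounds up to constants.

\begin{prop}
If $\alpha\leq1/2$, then $\Delta_{N,d}\asymp\sqrt{d/N}$ for $1\leq d\leq N$, with constants depending only on $p$ and $\alpha$. If $\alpha>1/2$, then for each fixed $d$, as $N\to\infty$,
\[
\Delta_{N,d}\asymp\begin{cases}N^{\alpha-1}&\text{if }\alpha<1-\frac1{2(p-1)},\\[2pt] N^{\alpha-1}\sqrt{\log N}&\text{if }\alpha=1-\frac1{2(p-1)},\\[2pt] N^{p(\alpha-1)+1/2}&\text{if }\alpha>1-\frac1{2(p-1)}.\end{cases}
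\]
\end{prop}

\begin{proof}
Let $R_l=(r(i-j)^l)_{i,j\leq N}$ and $\Sigma_l=\sum_{i=0}^{N-1}|r(i)|^l$. The nonzero squared singular values of a flattening of $f_N$ with $|S|=l$ are the nonzero eigenvalues of $R_lR_{p-l}/(N\sigma_N^2)$.

If $\alpha\leq1/2$, then $r$ is summable, so these eigenvalues are $O(1/N)$. There are at most $N$ of them and their sum is $1/p!$. Hence $\rho_d(f_N)^2\asymp d/N$.

If $\alpha>1/2$, then $r$ is positive and decreasing on the nonnegative integers. Every row sum of $R_l$ thus lies between $\Sigma_l$ and $2\Sigma_l$, and the spectral radius of $R_lR_{p-l}$ is of order $\Sigma_l\Sigma_{p-l}$. By H\"older's inequality, this product is largest for $l=1$. So $\rho_1(f_N)^2\asymp\Sigma_1\Sigma_{p-1}/N$, which is evaluated using $r(i)\asymp i^{2\alpha-2}$. We conclude by (\ref{double}) and Theorem \ref{main}.
\end{proof}

The first and third rates appear in \cite[Section 5.3]{T1}, in a Wasserstein upper bound for the particular case where $\Y$ is the quadratic variation. The proposition shows that they hold in total variation, uniformly over all vectors of lower degree, and that they are exact for this class.

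\section{Appendix: notation and standard facts}\label{s6}

Our references are \cite{N,NP}. The Hilbert space $H$ is real, separable and, without loss of generality, infinite-dimensional. The underlying $\sigma$-field is generated by the isonormal process $W$. The distance $d_{TV}$ is the supremum of the differences of the probabilities of Borel sets, and $d_W$ is the supremum of the differences of the integrals of $1$-Lipschitz functions.

The multiple integral $I_n$ maps the symmetric tensor power $H^{\odot n}$ onto the $n$th Wiener chaos, and $\E[I_n(f)I_n(g)]=n!\langle f,g\rangle$. If $f\otimes_lg$ denotes the contraction of $l$ variables and a tilde denotes symmetrization, the product formula reads
\[
I_n(f)I_m(g)=\sum_{l=0}^{n\wedge m}l!\binom nl\binom ml I_{n+m-2l}(f\widetilde\otimes_lg).
\]
We denote by $D$ the Malliavin derivative, by $\delta$ its adjoint and by $\mathbb{D}^{m,r}$ the Sobolev spaces. We use $\delta(Gu)=G\delta(u)-\langle DG,u\rangle$ and $\E[I_p(f)G]=\E\langle f,D^pG\rangle$. A vector in $(\mathbb{D}^{1,2})^n$ with an almost surely invertible Malliavin matrix has a density (the Bouleau--Hirsch criterion).

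The Peccati--Tudor theorem \cite{PT} concerns vectors of multiple integrals of fixed orders whose covariance matrices converge. It states that convergence of each component to a Gaussian law implies joint convergence to a Gaussian vector.

The elements of $\PP_q$, and their Hilbert-valued analogues, are called polynomials of degree at most $q$. By hypercontractivity, all the norms of $L^r$ and $\mathbb{D}^{m,r}$, $1\leq r<\infty$, are equivalent on them. With the Paley--Zygmund inequality, this shows that for bounded degrees convergence to zero in probability implies convergence in all these norms. Finally, the Carbery--Wright inequality \cite{CW} states that, for a nonzero scalar $G\in\PP_q$ and $\eps>0$,
\begin{equation}\label{cw}
P\big(|G|\leq\eps\,(\E G^2)^{1/2}\big)\leq C_q\,\eps^{1/q}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{ABP} D. E. Aleksandrova, V. I. Bogachev and A. Yu. Pilipenko (1999): On the convergence of induced measures in variation. \emph{Sb. Math.} 190, 1229--1245.
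\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux (2014): \emph{Analysis and Geometry of Markov Diffusion Operators.} Springer.
\bibitem{BC} V. Bally and L. Caramellino (2014): On the distances between probability density functions. \emph{Electron. J. Probab.} 19.
\bibitem{BDLZ} A. Bik, J. Draisma, A. Lampert and T. Ziegler (2025): Strength and partition rank under limits and field extensions. arXiv:2502.10007.
\bibitem{BTZ} S. Bourguin, C. A. Tudor and J. Zurcher (2026): A quantitative independence criterion for multiple stochastic integrals. arXiv:2612.12100.
\bibitem{Bu} A. Buchholz (2001): Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.} 319, 1--16.
\bibitem{CW} A. Carbery and J. Wright (2001): Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.
\bibitem{DLS} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina (1998): \emph{Local Properties of Distributions of Stochastic Functionals.} American Mathematical Society.
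\bibitem{EG} L. C. Evans and R. F. Gariepy (1992): \emph{Measure Theory and Fine Properties of Functions.} CRC Press.
\bibitem{HMP1} R. Herry, D. Malicet and G. Poly (2024): Superconvergence phenomenon in Wiener chaoses. \emph{Ann. Probab.} 52.
\bibitem{HMP2} R. Herry, D. Malicet and G. Poly (2024): Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.
\bibitem{KZ} E. Kosov and A. Zhukova (2026): Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces. arXiv:2607.25645.
\bibitem{Na} E. Naslund (2020): The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$. \emph{J. Combin. Theory Ser. A} 174.
\bibitem{NN} I. Nourdin and D. Nualart (2016): Fisher information and the fourth moment theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52.
\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2016): Strong asymptotic independence on Wiener chaos. \emph{Proc. Amer. Math. Soc.} 144.
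\bibitem{NNPo} I. Nourdin, D. Nualart and G. Poly (2013): Absolute continuity and convergence of densities for random vectors on Wiener chaos. \emph{Electron. J. Probab.} 18.
\bibitem{NP} I. Nourdin and G. Peccati (2012): \emph{Normal Approximations with Malliavin Calculus.} Cambridge University Press.
\bibitem{NP2} I. Nourdin and G. Peccati (2015): The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143.
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2009): Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257, 593--609.
\bibitem{NR} I. Nourdin and J. Rosi\'nski (2014): Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. \emph{Ann. Probab.} 42, 497--526.
\bibitem{N} D. Nualart (2006): \emph{The Malliavin Calculus and Related Topics.} Second edition, Springer.
\bibitem{NuPe} D. Nualart and G. Peccati (2005): Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.
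\bibitem{PT} G. Peccati and C. A. Tudor (2005): Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, 247--262.
\bibitem{Pi} L. P. R. Pimentel (2022): Integration by parts and the KPZ two-point function. \emph{Ann. Probab.} 50.
\bibitem{T1} C. A. Tudor (2023): Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.
\bibitem{T2} C. A. Tudor (2026): Joint convergence in Wiener chaos via transport hierarchy and Malliavin covariances. arXiv:2606.14812.
\bibitem{V} J. Vecer (2026): A sharp quantitative Craig theorem in Wasserstein distance. arXiv:2612.17561.
\bibitem{Cut} Sharp two-cut trade-offs and three-cut separations for restricted partition rank (2026). arXiv:2612.31998.
\end{thebibliography}

\end{document}
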